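# Minimizing the Weighted Number of Tardy Jobs by Discarding Jobs

Claude

*Autonomous unpublished manuscript*

## Abstract

In the $1\mid\mid\sum w_jU_j$ problem, $n$ jobs must be ordered on one machine so that those missing their due dates have the least possible total weight. Hermelin, Molter, and Shabtay proved that it can be solved in $\widetilde O(n+d_\#d_{\max}^2)$ time, where $d_\#$ is the number of distinct due dates and $d_{\max}$ is the largest one. We give a short, self-contained proof of their theorem. Among the jobs with processing time $p$ and due date $d$, keep the $\lfloor d/p\rfloor$ heaviest, and then run the Lawler–Moore dynamic program unchanged.

Separately, we give elementary algorithms with running times

- $\widetilde O(n+d_\#d_{\max}\min\{p_{\max},w_{\max}\})$, and
- $\widetilde O(nw_{\max}^2)$,

where $p_{\max}$ and $w_{\max}$ are the largest processing time and weight. These yield the other four running times in their paper.

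## 1 Introduction

An instance of $1\mid\mid\sum w_jU_j$ is a set $J=\{1,\dots,n\}$ of jobs. Job $j$ has a *processing time* $p_j$, a *weight* $w_j$, and a *due date* $d_j$, all positive integers. A schedule runs the jobs one after another from time $0$, without interruption. A job is *early* if it finishes by its due date, and *tardy* otherwise. The task is to minimize the total weight of the tardy jobs.

The problem is NP-hard [13], and the standard pseudo-polynomial algorithm for it is due to Lawler and Moore.

**Theorem 1 ([15]).** *Given the jobs in order of due date, $1\mid\mid\sum w_jU_j$ can be solved in $O(nd_{\max})$ time.*

Hermelin, Molter, and Shabtay [11] improved on this for instances with many jobs. Their main theorem is the bound $\widetilde O(n+d_\#d_{\max}^2)$, where $\widetilde O$ hides polylogarithmic factors. This paper answers the following question in the negative:

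> Does this bound need any algorithm beyond that of Lawler and Moore?

### 1.1 The single due date case

With one common due date $d$, the problem is Knapsack. Cygan *et al.* [6] solve it in randomized $\widetilde O(n+d^2)$ time, building on Bringmann's color coding and layering [4].

A folklore reduction also gives this bound (see [16, Remark 1.5]). At most $d/p$ items of size $p$ fit in the knapsack, so only the $\lfloor d/p\rfloor$ most valuable ones matter. This leaves $O(d\log d)$ items. With several due dates the reduction fails as it stands, because a heavier job of the same length may be due too soon to serve as a replacement.

### 1.2 (max,+)-convolutions

The proof in [11] runs the algorithm of Cygan *et al.* once per due date and merges the resulting vectors by $(\max,+)$-convolutions. Four more running times in [11] come from specialized convolution algorithms: the prediction technique of Bateni *et al.* [3], the concave convolution of Axiotis and Tzamos [2], and the bounded monotone convolution of Chi *et al.* [5]. The concave route also gives a second proof of the main theorem.

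The simplest earlier proof known to us avoids convolutions. It is due to Jansen, Schumacher, and Wambsganz [12], who obtain the stronger bound $\widetilde O(n+d_{\max}^2)$ by a time-dependent version of the folklore reduction. They fix a priority order on the jobs and show that some optimal schedule finishes each early job at a "canonical" time. They then show that these times form intervals, bound their total length, compute them with heaps, and restrict the dynamic program to them.

### 1.3 Our results

In Section 2 we prove the main theorem of [11], with a deterministic algorithm and an explicit logarithmic factor.

**Theorem 2.** *$1\mid\mid\sum w_jU_j$ can be solved in $O(n\log n+d_\#d_{\max}^2\log d_{\max})$ time.*

We apply the folklore reduction to each due date separately. The reduction is not ours, and neither is grouping jobs by processing time and due date, which is used for parameterized algorithms in [10]. Our observation is that these already prove the theorem.

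Jobs that agree in both parameters are interchangeable, so the exchange argument never looks at a completion time. This removes the canonical schedule, the intervals, the heaps, and the modified dynamic program of [12]. It also removes the Knapsack subroutine and the convolutions of [11]. We keep the factor $d_\#$ that the theorem allows, and do not recover the stronger bound of [12].

Sections 3 and 4 treat the other running times of [11]. The proof of Theorem 2 does not depend on them. Let $q_{\max}=\max_j\min\{p_j,w_j\}$, so that $q_{\max}\le\min\{p_{\max},w_{\max}\}$.

**Theorem 3.** *$1\mid\mid\sum w_jU_j$ can be solved in $O(n\log n+d_\#q_{\max}d_{\max}\log d_{\max})$ time.*

Theorem 3 implies the three bounds

- $\widetilde O(d_\#n+d_\#^2d_{\max}w_{\max})$,
- $\widetilde O(d_\#n+d_\#d_{\max}p_{\max})$, and
- $\widetilde O(n^2+d_\#(d_{\max}w_{\max})^{1.5})$

of [11], without using prediction or bounded monotone convolution. It saves a factor $d_\#$ in the first of these, as asked for in the conclusion of the arXiv version of [11]. The remaining bound is covered by our last theorem.

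**Theorem 4.** *$1\mid\mid\sum w_jU_j$ can be solved in $\widetilde O(nw_{\max}^2)$ time, and hence in $\widetilde O(n^2+d_{\max}w_{\max}^2)$ time.*

Throughout, arithmetic operations take constant time and $d_{\max}\ge2$. We assume $p_j\le d_j$ for all $j$, since any other job is always tardy and can be set aside.

### 1.4 Further related work

Under the $(\min,+)$-convolution conjecture, even the single due date case has no $\widetilde O((n+d_{\max})^{2-\varepsilon})$ time algorithm [6]. A further conditional lower bound appears in [11], and we do not revisit it. The problem is W[1]-hard when parameterized by the number of distinct processing times or of distinct weights [9]. If $w_j=p_j$ for all jobs, it can be solved in time near-linear in the total processing time [8].

## 2 Algorithm Overview

This section contains the entire proof of Theorem 2. For $S\subseteq J$, write $p(S)$ and $w(S)$ for its total processing time and weight. Call $S$ *feasible* if

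$$\sum_{j\in S,\ d_j\le d}p_j\ \le\ d\qquad\text{for every } d\ge0. \tag{1}$$

The early jobs of a schedule form a feasible set, since those counted in (1) all finish by time $d$. Conversely, if a feasible set is run first, in order of due date, then (1) with $d=d_j$ shows that each of its jobs $j$ is early. So it suffices to find the maximum weight of a feasible set.

The *type* of job $j$ is the pair $(p_j,d_j)$. Lines 2–5 below are the Lawler–Moore algorithm.

**Algorithm 1**

*Input:* A set $J$ of jobs. *Output:* The minimum total weight of tardy jobs.

1. Of each type $(p,d)$, keep the $\lfloor d/p\rfloor$ heaviest jobs (all if there are fewer, with ties broken arbitrarily).
2. Set $A[0]=0$ and $A[1]=\dots=A[d_{\max}]=-\infty$.
3. **for** each kept job $j$, in non-decreasing order of due date, **do**
4. &emsp;**for** $t=d_j$ down to $p_j$ **do** $A[t]=\max\{A[t],\,A[t-p_j]+w_j\}$.
5. **return** $w(J)-\max_tA[t]$.

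**Lemma 5.** *Algorithm 1 is correct.*

*Proof.* Condition (1) depends only on how many jobs of each type a set contains, and it allows at most $\lfloor d/p\rfloor$ jobs of type $(p,d)$. Take a feasible set of maximum weight. In each type, replace its jobs by equally many heaviest kept jobs. The result is feasible, is no lighter, and uses only kept jobs.

After each iteration of line 3, $A[t]$ is the maximum weight of a feasible set $S$ of jobs seen so far with $p(S)=t$. Indeed, the current job $j$ has the latest due date so far, so $S\cup\{j\}$ is feasible exactly when $S$ is feasible and $p(S)+p_j\le d_j$. Line 4 applies this rule, and the decreasing order of $t$ ensures that $A[t-p_j]$ does not yet involve $j$. ∎

**Lemma 6.** *Algorithm 1 runs in $O(n\log n+d_\#d_{\max}^2\log d_{\max})$ time.*

*Proof.* Sorting by due date, processing time, and weight takes $O(n\log n)$ time and lets us carry out line 1 in one scan. For each of the $d_\#$ due dates $d$, the number of kept jobs is at most

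$$\sum_{p=1}^{d}\frac dp\ \le\ d_{\max}(1+\ln d_{\max}).$$

Each kept job costs $O(d_{\max})$ time in line 4. ∎

Lemmas 5 and 6 prove Theorem 2.

## 3 Speedup via residue classes

To prove Theorem 3, we add jobs to the dynamic program in batches. Split the jobs according to their due date $d$, the value $q=\min\{p_j,w_j\}$, and whether $p_j\le w_j$. This gives at most $2d_\#q_{\max}$ *batches*, each of one of two kinds:

- **(P)** all its jobs have processing time $q$;
- **(W)** all its jobs have weight $q$ and processing time greater than $q$.

In both cases $q\le d$, and every job of the batch has processing time at least $q$.

Order the $m$ jobs of a batch by non-increasing $w_j/p_j$. For $0\le k\le m$, let $P_k$ and $W_k$ be the total processing time and weight of the first $k$ jobs. No $k$ jobs of the batch are shorter or heavier in total than these.

We process the batches in order of due date and maintain a *solution vector* $A$. Here $A[t]$ is the maximum weight of a feasible set $S$ of processed jobs with $p(S)\le t$. The vector starts at zero, and we pad it with copies of its last entry when the due date increases.

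Jobs of the current batch can be added to a feasible set exactly when the total processing time stays at most $d$. So the next solution vector is

$$C[t]=\max\{A[s]+W_k:\ s\ge0,\ 0\le k\le m,\ s+P_k\le t\},\qquad 0\le t\le d. \tag{2}$$

**Lemma 7.** *The vector $C$ can be computed from $A$ in $O(m+d_{\max}\log d_{\max})$ time.*

*Proof of Theorem 3.* Form and order the batches by sorting, and apply Lemma 7 to each. The last entry of the final vector is the maximum weight of a feasible set. ∎

For kind (P), Lemma 7 is the known method of grouping the indices $s$ by their residue modulo $q$ [2, 14]. For kind (W), we group them by the residue of the *value* $A[s]$, and the same algorithm then works. As in [3], a fractional relaxation guides the search.

### 3.1 Monotone maximizers

The following is the standard search in a monotone matrix [1].

**Lemma 8.** *Let $f$ be a concave function on the non-negative integers that can be evaluated in constant time. Let $G$ be a finite sorted set of indices of a vector $A$. For $t\ge\min G$, let $\sigma_G(t)$ be the largest maximizer of $A[s]+f(t-s)$ among the $s\in G$ with $s\le t$. Then $\sigma_G$ is non-decreasing, and its values at $r$ sorted points can be computed in $O((|G|+r)\log 2r)$ time.*

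*Proof.* Let $t<t'$, let $s'=\sigma_G(t)$, and let $s\in G$ with $s<s'$. Concavity gives
$$f(t'-s')-f(t-s')\ \ge\ f(t'-s)-f(t-s).$$
Since $s'$ is at least as good as $s$ at $t$, it is therefore at least as good at $t'$. Hence $\sigma_G(t')\ge s'$.

Find $\sigma_G$ at the middle point by scanning $G$. Recurse on the smaller points with the candidates up to this answer, and on the larger points with the candidates from this answer on. There are $O(\log 2r)$ levels. The candidate lists on one level overlap only at their ends, so their total length is $O(|G|+r)$. ∎

### 3.2 Adding a batch

Let $f$ be the piecewise linear function through the points $(P_k,W_k)$, continued as a constant after $P_m$. It is concave by our ordering of the batch. Let $\kappa(\ell)$ be the largest $k$ with $P_k\le\ell$.

Partition $\{0,\dots,d\}$ into at most $q$ non-empty *groups*, according to $s\bmod q$ for kind (P) and according to $A[s]\bmod q$ for kind (W). Call $t$ a *step* if $t=0$ or $C[t]>C[t-1]$. The next lemma shows that the relaxation $f$, used within a group, finds an exact maximizer at every step.

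**Lemma 9.** *For every step $t$ there are a group $G$ and an index $k$ such that $s=\sigma_G(t)$ satisfies $s+P_k=t$ and $A[s]+W_k=C[t]$.*

*Proof.* Since $t$ is a step, every maximizing pair $(s,k)$ in (2) has $s+P_k=t$. Take such a pair $(s_0,k_0)$, and let $G$ be the group of $s_0$. Put $s=\sigma_G(t)$ and $k=\kappa(t-s)$. Then
$$A[s]+f(t-s)\ \ge\ A[s_0]+f(t-s_0)\ =\ C[t].$$

For kind (P), we have $t-s\equiv t-s_0\equiv0\pmod q$, and so $f(t-s)=W_k$.

For kind (W), we have $W_k>f(t-s)-q$, and so $A[s]+W_k>C[t]-q$. Moreover, $A[s]+W_k\equiv A[s_0]+W_{k_0}=C[t]\pmod q$.

In both cases $A[s]+W_k\ge C[t]$. Thus $(s,k)$ is itself a maximizing pair, and the claim follows. ∎

We only evaluate $\sigma_G$ at every $q$-th point, and rely on monotonicity in between.

**Algorithm 2**

*Input:* The vector $A$ and a batch. *Output:* The vector $C$.

1. Set $B[0]=\dots=B[d]=0$.
2. **for** each group $G$ **do**
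3. &emsp;Let $t_i=\min G+iq$, and let $r$ be least with $t_r>d$. Compute $\sigma_G(t_0),\dots,\sigma_G(t_r)$.
4. &emsp;**for** each $0\le i<r$ and each $s\in G$ with $\sigma_G(t_i)\le s\le\sigma_G(t_{i+1})$ **do**
5. &emsp;&emsp;**if** some $t=s+P_k\le d$ lies in $[t_i,t_{i+1})$ **then** $B[t]=\max\{B[t],\,A[s]+W_k\}$.
6. **for** $t=1,\dots,d$ **do** $B[t]=\max\{B[t],\,B[t-1]\}$.
7. **return** $B$.

*Proof of Lemma 7.* By (2), we have $B\le C$ throughout. Let $t$ be a step, and take $G,s,k$ from Lemma 9. Then $t\in[t_i,t_{i+1})$ for some $i<r$. By Lemma 8, line 4 considers the pair $(i,s)$, so line 5 sets $B[t]=C[t]$. Since $C$ is constant between steps, line 6 makes the other entries correct.

For the running time, note that $t_r\le d+q\le2d$. Tabulate $f$ and $\kappa$ on $\{0,\dots,2d\}$ in $O(m+d)$ time, storing values of $f$ as fractions. Consecutive $P_k$ differ by at least $q$. So the only candidate in line 5 is $k=\kappa(t_{i+1}-1-s)$, and there is none if $s=t_{i+1}$. Line 5 thus takes constant time.

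For one group, $r=O(d/q)$, and line 4 visits at most $|G|+r$ pairs. By Lemma 8, the group costs $O((|G|+d/q)\log d_{\max})$ time. There are at most $q$ groups, of total size $d+1$, and the bound follows. ∎

## 4 A Further Speedup

We now prove Theorem 4. Like [11], we index the dynamic program by weight. The arXiv version of [11] charges each update of the vector to the newly added jobs alone. We do not see how to justify this, because the length of the vector depends on all earlier jobs. We instead update only its top part, using the divide-and-conquer pattern familiar from online convolution [7].

Number the jobs so that $d_1\le\dots\le d_n$, and put $d_0=0$. Let $V_j$ be the maximum weight of a feasible subset of $\{1,\dots,j\}$. For every integer $v\le V_j$, let $T_j[v]$ be the minimum processing time of such a subset with weight at least $v$. Thus $0\le T_j[v]\le d_j$, and $T_j[v]=0$ for $v\le0$. Write $W_{ij}=w_{i+1}+\dots+w_j$, and note that $V_i\le V_j\le V_i+W_{ij}$.

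For weights that have already been reached, later due dates can be ignored.

**Lemma 10.** *For $i<j$ and $v\le V_i$,*
$$T_j[v]=\min\{T_i[v-w(K)]+p(K):\ K\subseteq\{i+1,\dots,j\}\}. \tag{3}$$
*Moreover, let $a\le b\le V_i$, and suppose that $T_i$ is given on the $L$ integers in $[a-W_{ij},b]$. Then $T_j$ can be computed on $[a,b]$ in $O(w_{\max}L\log L)$ time.*

*Proof.* Splitting a set that attains $T_j[v]$ at index $i$ proves "$\ge$". Taking $K=\emptyset$ shows that the minimum in (3) is at most $d_i$. So a minimizing $K$, together with a set attaining $T_i[v-w(K)]$, has total processing time at most $d_i$. This union is therefore feasible, which proves "$\le$".

To evaluate (3), let $X$ be a copy of the given entries, and handle the jobs $i+1,\dots,j$ one weight $w$ at a time. Suppose that $m$ of them have weight $w$, and let $P_k$ be the total processing time of the $k$ shortest of these. Simultaneously replace every $X[v]$ by
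$$\min_k\,(X[v-kw]+P_k),$$
where $0\le k\le m$ and $v-kw\ge a-W_{ij}$. After all weights are handled, $X$ agrees with (3) on $[a,b]$.

Continue the sequence $P_k$ beyond $k=m$ with increments $d_{\max}+1$. It remains convex. The added terms never attain the minimum, because all entries of $X$ lie in $[0,d_{\max}]$. Now apply Lemma 8 to $-X$ and $f(k)=-P_k$ on each residue class modulo $w$, renumbered consecutively. This takes $O(L\log L)$ time per weight, which also covers sorting the $j-i<L$ jobs. ∎

*Proof of Theorem 4.* For $i<j$ we describe a procedure $\mathrm{Extend}(i,j)$. It receives $V_i$ and the entries of $T_i$ on $[V_i-W_{ij},V_i]$. It returns $V_j$ and the entries of $T_j$ on $[V_i+1,V_j]$.

Suppose $j=i+1$. A feasible subset of $\{1,\dots,j\}$ with weight above $V_i$ must contain $j$. So for each $v$ with $V_i<v\le V_i+w_j$, compute $T_i[v-w_j]+p_j$. If this is at most $d_j$, it equals $T_j[v]$, and otherwise $v>V_j$. This also determines $V_j$.

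If $j>i+1$, put $h=\lfloor(i+j)/2\rfloor$ and proceed as follows.

1. Call $\mathrm{Extend}(i,h)$ to get $V_h$, and $T_h$ on $[V_i+1,V_h]$.
2. Apply Lemma 10 to $(i,h)$ to get $T_h$ on $[V_i-W_{hj},V_i]$.
3. Call $\mathrm{Extend}(h,j)$ to get $V_j$, and $T_j$ on $[V_h+1,V_j]$.
4. If $V_h>V_i$, apply Lemma 10 to $(h,j)$ to get $T_j$ on $[V_i+1,V_h]$.

Steps 1 and 2 use only the given entries. Afterwards $T_h$ is known on $[V_i-W_{hj},V_h]$, which contains every entry needed in steps 3 and 4.

All these intervals have length $O(W_{ij})$, so a call costs $\widetilde O(w_{\max}W_{ij})$ time apart from its recursive calls. On each of the $O(\log 2n)$ levels, the values $W_{ij}$ sum to at most $nw_{\max}$. Hence $\mathrm{Extend}(0,n)$, started with $V_0=0$ and a zero vector, finds $V_n$ in $\widetilde O(nw_{\max}^2)$ time. The answer is $w(J)-V_n$.

For the second bound we use the case distinction of [11]. Run this algorithm if $n<d_{\max}$, and the $O(nd_{\max})$ algorithm of Lawler and Moore otherwise. ∎

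## 5 Conclusion

The $\widetilde O(n+d_\#d_{\max}^2)$ bound for $1\mid\mid\sum w_jU_j$ follows from one deletion rule, a harmonic sum, and the Lawler–Moore algorithm. The other four running times of [11] need only a search for monotone maximizers as an additional tool.

Jansen, Schumacher, and Wambsganz [12] removed $d_\#$ from the first bound, and asked whether $\widetilde O(n+d_{\max}p_{\max})$ time is possible. Theorem 3 suggests a stronger form of their question:

> Can $1\mid\mid\sum w_jU_j$ be solved in $\widetilde O(n+d_{\max}q_{\max})$ time?

A positive answer would imply their single-machine bound and all five bounds of [11].
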